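# Inverse Semigroups and Isomorphisms of Recursive Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\beta\eta$-isomorphism of recursive types built from function types, products and the unit type. For simple types, isomorphism is axiomatised by seven equations and is decidable. To treat recursion, we introduce permutation trees whose nodes carry bijections between prefix codes. On each type they form an inverse monoid, ordered by $\eta$-expansion, and we prove that they describe exactly the invertible terms. Two results follow. First, the seven equations remain complete for equi-recursive and iso-recursive types, taken up to unfolding. Second, isomorphism is undecidable in both settings, already for first-order types and with one of the two types fixed.

## 1 Introduction

Two types are isomorphic when there are programs between them whose composites are $\beta\eta$-equal to the identities. The notion links the $\lambda$-calculus to category theory, and it is used to search libraries and to generate adaptor code [14]. The basic theorem is due to Soloviev [23] and to Bruce, Di Cosmo and Longo [10]: two simple types built from $\to$, $\times$ and $1$ are isomorphic exactly when they are equal modulo seven equations. In particular, their isomorphism is decidable. The corresponding questions have also been studied for sums [17] and for linear logic [15].

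This article concerns recursive types, a direction left open in Di Cosmo's survey [14]. Auerbach, Barton and Raghavachari [5] asked whether the seven equations can be combined with recursion in a decidable theory. Simply adding them to the Amadio–Cardelli rules is inconsistent, and the decision procedure of Palsberg and Zhao [22] omits currying and distributivity. Fiore [16] decided isomorphism over an inhabited generic recursive polynomial type, in a language with sums but no function types. To our knowledge, with both function types and products, neither a complete axiomatisation nor the status of the decision problem was known.

The classical methods do not apply. Recursive type equations seldom have useful solutions in finite sets. Terms need not normalise, and surjective pairing destroys confluence in the presence of fixed points [18]. One also cannot remove products first and then use the description of untyped invertible terms by Dezani-Ciancaglini, Bergstra and Klop [13, 8], because the removal need not terminate.

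Our approach comes from Bucciarelli, De Faveri, Manzonetto and Salibra [11]. They represent untyped hereditary permutations by an inverse monoid of *permutation trees*. Its idempotents are the $\eta$-expansions of the identity, and the invertible terms arise as its greatest group image. They also show that an invertible term is finite by looking at the idempotent obtained on composing it with its inverse.

We carry both ideas over to surjective pairing, replacing permutations by bijections between finite prefix codes. We show that a term convertible to the identity behaves as a finite idempotent. Induction on that idempotent then takes the place of induction on types. This describes all invertible terms and proves the seven equations complete (Theorem 17).

The description also yields an invariant of isomorphic types, with values in a module over a polynomial ring. With it we construct, for every recursively enumerable set $S\subseteq\mathbb N$, a recursive type $G$ and atoms $s,o$ such that
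$$G\times(\underbrace{s\to\cdots\to s}_{n}\to o)\;\cong\;G\quad\Longleftrightarrow\quad n\in S .$$
Isomorphism of recursive types is therefore undecidable (Theorem 22). Throughout, equality of programs is $\beta\eta$-conversion, with no coinduction principle. We return to this point in the last section.

## 2 Preliminaries

We follow [19] for inverse semigroups and [6] for recursive types.

### 2.1 Inverse semigroups

A semigroup is *inverse* if every $t$ has a unique $t^*$ with $tt^*t=t$ and $t^*tt^*=t^*$. Its *natural order* is given by $t\le u$ if $t=ue$ for some idempotent $e$, or equivalently $t=du$ for some idempotent $d$. The *minimum group congruence* $\sigma$ relates two elements when they have a common lower bound. The semigroup is *$E$-unitary* if every element above an idempotent is idempotent.

An *inductive groupoid* is a groupoid, with composition $\cdot$ and inverse $(-)^*$, carrying a partial order such that:

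- (G1) $t\le u$ implies $t^*\le u^*$;
- (G2) $t\le u$ and $t_1\le u_1$ imply $t_1\cdot t\le u_1\cdot u$, when both composites exist;
- (G3) for every identity $e\le\operatorname{dom}u$ there is a unique $t\le u$ with $\operatorname{dom}t=e$;
- (G4) the identities form a meet-semilattice.

**Theorem 1** (Ehresmann, Schein, Nambooripad; see [19, §4.1]). *In an inductive groupoid put $ut:=u_0\cdot t_0$, where $u_0\le u$, $t_0\le t$ and $\operatorname{dom}u_0=\operatorname{ran}t_0=\operatorname{dom}u\wedge\operatorname{ran}t$. This product defines an inverse semigroup. Its natural order is $\le$, and its idempotents are the identities of the groupoid.*

### 2.2 Types

**Definition 2.** A *type algebra* is a set with an element $1$ and two injective binary operations $\times$ and $\to$, whose ranges are disjoint and do not contain $1$. Its elements are *types*. A type that is not $1$, a product or an arrow is an *atom*.

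This is the analogue, with products, of the invertible type algebras of [6].

**Example 3.** Fix countably many basic types. The following are type algebras.

1. The *simple types* are the finite trees built from basic types, $1$, $\times$ and $\to$.
2. The *equi-recursive types* are the possibly infinite such trees that have finitely many distinct subtrees.
3. The *$\mu$-types* are the closed expressions that may also use $\mu Z.A$, modulo the least congruence for $\times$ and $\to$ that contains $\mu Z.A=A[\mu Z.A/Z]$. To check Definition 2, regard each closed $\mu Z.A$ as a constant with one rewrite rule. This system is orthogonal, hence confluent.

We work over an arbitrary type algebra. Let $=_{\mathcal E}$ be the least congruence on it that contains all instances of
$$A\times B=B\times A,\qquad A\times(B\times C)=(A\times B)\times C,\qquad A\times1=A,$$
$$(A\times B)\to C=A\to(B\to C),\qquad 1\to A=A,$$
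$$A\to(B\times C)=(A\to B)\times(A\to C),\qquad A\to1=1 .$$
The letters $\Gamma,\Delta,\Theta$ denote finite lists of types, and $\prod\Gamma$ is the product of $\Gamma$.

### 2.3 Lambda calculus

Terms are built from typed variables by $\lambda x.M$, $MN$, $\langle M,N\rangle$, $\pi_1M$, $\pi_2M$ and $\star:1$, with the usual typing rules. The $\beta$-rules are $(\lambda x.M)N\to M[N/x]$ and $\pi_i\langle M_1,M_2\rangle\to M_i$. The congruence $=_{\beta\eta}$ is generated by these rules and the well-typed instances of
$$\lambda x.Mx=M\ \ (x\text{ not free in }M),\qquad\langle\pi_1M,\pi_2M\rangle=M,\qquad\star=M .$$
Relations on terms extend componentwise to tuples. Substitutions are simultaneous.

**Definition 4.** A tuple $\vec U:\Delta$ with free variables among $\vec x:\Gamma$ is *invertible* if there is $\vec V:\Gamma$, with free variables among $\vec y:\Delta$, such that $\vec V[\vec U/\vec y]=_{\beta\eta}\vec x$ and $\vec U[\vec V/\vec x]=_{\beta\eta}\vec y$. We then write $\Gamma\cong\Delta$.

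On single types this is the usual notion of isomorphism. The standard terms show that $\cong$ is a congruence containing $=_{\mathcal E}$, and that $\Gamma\cong\prod\Gamma$.

**Weak head reduction.** A *stack* $F$ is a finite sequence of arguments and projections, and $M\cdot F$ is the result of applying them to $M$ in order. A term $x\cdot F$ is *neutral*, with *head* $x$. Weak head reduction $\to_w$ contracts the $\beta$-redex $R$ in a term $R\cdot F$. It is deterministic. We write $K\Downarrow K'$ if $K\twoheadrightarrow_wK'$ and $K'$ is neutral, and $K\Downarrow$ if such a $K'$ exists. We use three facts, in which $\theta$ is a substitution.

- (W1) If $K\to_wK'$, then $K\theta\cdot F\to_wK'\theta\cdot F$.
- (W2) If $K\theta\Downarrow$, then $K\Downarrow$.
- (W3) If $K=_\beta K'$ and $K\Downarrow x\cdot F$, then $K'\Downarrow x\cdot F'$ with $F=_\beta F'$.

The first is immediate. For the second, if $K$ diverges or reaches an abstraction, a pair or $\star$, then so does $K\theta$. The third follows from confluence and standardisation for the $\beta$-rules alone [18].

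## 3 Permutation trees

In this section we attach an inverse monoid to every list of types. We first describe the ways of $\eta$-expanding a term at its outermost level.

### 3.1 Paths and cuts

The *null* types form the least set that contains $1$, contains $A\times B$ when it contains $A$ and $B$, and contains $A\to B$ when it contains $B$. By induction, a null type is $\mathcal E$-equal to $1$, it has a closed term, and all its terms are $\beta\eta$-equal.

Put $(A\times B)/\mathsf l:=A$, $(A\times B)/\mathsf r:=B$ and $(A\to B)/\mathsf a:=B$. Extend this partial operation to words over $\{\mathsf l,\mathsf r,\mathsf a\}$.

**Definition 5.** A *path* of $A$ is a word $p$ whose *target* $A/p$ is defined and not null. We write $\arg p$ for the list of the domains of the arrows crossed by $p$. A path of $\Gamma=(A_1,\dots,A_n)$ is a word $ip$, where $p$ is a path of $A_i$; it has the target and the arguments of $p$.

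A *cut* is a finite set of paths, pairwise incomparable in the prefix order, such that every path is comparable with one of them.

For $\vec M:\Gamma$, a path $p$ of $\Gamma$ and $\vec N:\arg p$, we define the term $\vec M\cdot p(\vec N)$ of type $\Gamma/p$ as follows. Select the component of $\vec M$ named by $p$, then apply the projections and the arguments $\vec N$ in the order given by $p$.

A path whose target is not an atom has a one-letter extension. Hence the paths of $A$ of length $k$, together with the shorter paths with atomic target, form a cut $C_k(A)$. The following facts about a cut $C$ of $\Gamma$ are immediate.

- (C1) If $D_p$ is a cut of $\Gamma/p$ for each $p\in C$, then $\{pr:p\in C,\ r\in D_p\}$ is a cut of $\Gamma$.
- (C2) If $p$ is any path and $k$ is large enough, every $pr$ with $r\in C_k(\Gamma/p)$ extends an element of $C$.

The next lemma is proved in the appendix.

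**Lemma 6.** *Let $C$ be a cut of $\Gamma$.*

1. $\prod\Gamma=_{\mathcal E}\prod_{p\in C}\big(\prod\arg p\to\Gamma/p\big)$.
2. *For each $p\in C$ let $K_p(\vec z):\Gamma/p$ be a term with distinguished variables $\vec z:\arg p$. There is $\vec M:\Gamma$, using only the other free variables of the $K_p$, such that $\vec M\cdot p(\vec N)\twoheadrightarrow_wK_p(\vec N)$ for all $p\in C$ and all $\vec N$.*
3. *If $\vec M\cdot p(\vec z)=_{\beta\eta}\vec M'\cdot p(\vec z)$ for all $p\in C$, with $\vec z$ fresh, then $\vec M=_{\beta\eta}\vec M'$.*

### 3.2 The inverse monoid

**Definition 7.** *Permutation trees* are defined inductively. A permutation tree $t:\Gamma\to\Delta$ is a finite set of triples $(p,q,t')$ such that:

- the paths $p$ enumerate a cut of $\Gamma$ and the paths $q$ enumerate a cut of $\Delta$, both without repetition;
- in each triple, $\Gamma/p=\Delta/q$ and $t':\arg q\to\arg p$ is a permutation tree.

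An *expansion* of $\Gamma$ is a permutation tree $\Gamma\to\Gamma$ all of whose triples have the form $(p,p,e')$, with $e'$ an expansion.

The base case is the empty set, which is a permutation tree between any two lists of null types, empty lists included. We define recursively
$$t^*:=\{(q,p,t'^*)\},\qquad\operatorname{dom}t:=\{(p,p,\operatorname{ran}t')\},\qquad\operatorname{ran}t:=\{(q,q,\operatorname{dom}t')\},$$
where $(p,q,t')$ ranges over $t$. For $t:\Gamma\to\Delta$ and $u:\Delta\to\Theta$ with $\operatorname{ran}t=\operatorname{dom}u$, put
$$u\cdot t:=\{(p,r,t'\cdot u'):(p,q,t')\in t,\ (q,r,u')\in u\}.$$
This composes bijections level by level. Permutation trees thus form a groupoid whose identities are the expansions.

Given $t:\Gamma\to\Delta$, we obtain $t\oplus\Theta:\Gamma\Theta\to\Delta\Theta$ by adding the triple $(|\Gamma|+i,|\Delta|+i,\emptyset)$ for each non-null component $\Theta_i$.

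**Definition 8.** For $t,u:\Gamma\to\Delta$ we let $t\le u$ if every triple of $t$ has the form $(pr,qr,t')$, where $(p,q,u')\in u$ and $t'\le u'\oplus\arg r$.

Thus $t$ is obtained from $u$ by $\eta$-expanding matched positions in the same way on both sides. We write $\mathrm{PT}(\Gamma)$ for the set of permutation trees $\Gamma\to\Gamma$.

**Theorem 9.** *$\mathrm{PT}(\Gamma)$ is an inverse monoid. Its idempotents are the expansions and its natural order is $\le$.*

The proof, in the appendix, checks the hypotheses of Theorem 1.

**Example 10.** If $A=A\to A$, every cut of $A$ is a singleton $\{\mathsf a^n\}$, and we recover the finite permutation trees of [11]. If $A=A\times A$, the elements of $\mathrm{PT}(A)$ are the bijections between finite maximal binary prefix codes. In this case $\mathrm{PT}(A)/\sigma$ is Thompson's group $V$; see [9].

Using Lemma 6(2), we associate with $t:\Gamma\to\Delta$ a tuple $t^+(\vec x):\Delta$ in the variables $\vec x:\Gamma$ such that
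$$t^+(\vec x)\cdot q(\vec w)\ \Downarrow\ \vec x\cdot p\big(t'^+(\vec w)\big)\qquad\text{for every }(p,q,t')\in t.\tag{1}$$

**Proposition 11.** *Let $t:\Gamma\to\Delta$ be a permutation tree.*

1. *If $t$ is an expansion, then $t^+(\vec x)=_{\beta\eta}\vec x$.*
2. *If $u\cdot t$ is defined, then $(u\cdot t)^+(\vec x)=_{\beta\eta}u^+(t^+(\vec x))$.*
3. *If $t\le u$, then $t^+(\vec x)=_{\beta\eta}u^+(\vec x)$.*
4. *$t^+(\vec x)$ is invertible, and $\prod\Gamma=_{\mathcal E}\prod\Delta$.*

*Proof.* Items 1–3 follow by induction from (1) and Lemma 6(3). For item 2 the step is
$$u^+(t^+(\vec x))\cdot r(\vec v)=_\beta t^+(\vec x)\cdot q(u'^+(\vec v))=_\beta\vec x\cdot p\big(t'^+(u'^+(\vec v))\big).$$
For item 3 it is
$$u^+(\vec x)\cdot qr(\vec w,\vec v)=_\beta\vec x\cdot pr(u'^+(\vec w),\vec v)=_{\beta\eta}\vec x\cdot pr\big((u'\oplus\arg r)^+(\vec w,\vec v)\big).$$
By items 1 and 2, $(t^*)^+$ is an inverse of $t^+$. The last claim follows by induction from Lemma 6(1). ∎

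## 4 Permutation trees and invertibility

We now prove that every invertible tuple comes from a permutation tree. We begin with the tuples that are convertible to the identity.

### 4.1 Finite expansions of the identity

**Definition 12.** Let $e$ be an expansion of $\Gamma$, and let $\vec x:\Gamma$ be distinct variables. We write $\vec M\rhd_e\vec x$ if, for every $(p,p,e')\in e$ and fresh $\vec z$,
$$\vec M\cdot p(\vec z)\Downarrow\vec x\cdot p(\vec N)\quad\text{with}\quad\vec N\rhd_{e'}\vec z .$$
We write $\vec M\rhd\vec x$ if this holds for some $e$.

Clearly $\vec x\rhd\vec x$. A cut of a list consists of one cut for each component, so $\vec M\rhd\vec x$ holds iff $M_i\rhd x_i$ for every $i$.

**Lemma 13.** *Suppose that $\vec M\rhd\vec x$, that $q$ is any path, and that $\vec M\cdot q(\vec w)\Downarrow K$ with $\vec w$ fresh. Then $K=\vec x\cdot q(\vec N)$ with $\vec N\rhd\vec w$.*

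*Proof.* The path $q$ is comparable with some $p$ in the cut of the expansion. If $q=pr$, apply (W1) to the reduction for $p$; the additional arguments are the variables themselves. If $p=qr$, then $K\cdot r(\vec v)$ is the neutral form of $\vec M\cdot p(\vec w,\vec v)$, and we remove its last $|r|$ eliminations. ∎

The following proposition is our substitute for confluence.

**Proposition 14.** *If $\vec M=_{\beta\eta}\vec x$, then $\vec M\rhd\vec x$.*

*Proof.* Consider the closed terms
$$\eta_{A\to B}:=\lambda fz.fz,\qquad\eta_{A\times B}:=\lambda v.\langle\pi_1v,\pi_2v\rangle,\qquad\eta_1:=\lambda v.\star .$$
Write $K\sqsubseteq K'$ if $K'$ is obtained from $K$ by *wrapping* some subterms, possibly repeatedly, where wrapping $L:A$ gives $\eta_AL$. This relation is closed under contexts and under substitution of related terms. Together with $=_\beta$ it generates $=_{\beta\eta}$ as an equivalence relation.

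It suffices to show that the property $\vec M\rhd\vec x$ is invariant under both relations. For $=_\beta$ this follows from (W3), by induction on the expansion. For $\sqsubseteq$ we claim the following, whenever $K\sqsubseteq K'$ have a non-null type $A$.

- (a) If $K'\Downarrow x\cdot F_0'$, then $K\Downarrow x\cdot F_0$ with $F_0\sqsubseteq F_0'$.
- (b) If $K\Downarrow x\cdot F_0$ and $r\in C_1(A)$, then $K'\cdot r(\vec v)\Downarrow x\cdot F_0'\cdot r(\vec v)$ with $F_0\sqsubseteq F_0'$.

Write $K=H\cdot F$ and $K'=H'\cdot F'$ with $F\sqsubseteq F'$, where one of three cases holds:

1. $H$ and $H'$ are the same variable;
2. $H$ and $H'$ are both abstractions or both pairs, with related components;
3. $H'=\eta_BL'$ is a wrapper and $H\sqsubseteq L'$.

The type of $H$ cannot be $1$, since $1$ has no eliminations and $A$ is not null. In case 1 both claims are immediate. In case 2 the hypothesis of either claim forces $F$ to be nonempty, so $K$ and $K'$ each take one step, to related terms. In case 3 we use
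$$(\eta_BL')\cdot F''\twoheadrightarrow_wL'\cdot F''\qquad\text{in two steps, for every nonempty stack }F''.$$
In (a), $F'$ is nonempty, for otherwise $K'$ would reduce to an abstraction or a pair. In (b), the stack $F'$ followed by $r(\vec v)$ is nonempty, since $r$ is empty only when $A$ is an atom, and $B$ is not an atom. In both claims we may therefore replace $K'$ by $L'\cdot F'$, which is related to $K$ with one wrapper fewer.

Claim (a) now follows by induction on the length of the reduction of $K'$. Claim (b) follows by induction on the length of the reduction of $K$, and then on the number of wrappers.

Finally let $\vec M\sqsubseteq\vec M'$. If $\vec M'\rhd_e\vec x$, then $\vec M\rhd_e\vec x$ by (a) and induction on $e$. Conversely, suppose that $\vec M\rhd_e\vec x$. By (C1), the paths $pr$ with $p$ in the cut of $e$ and $r\in C_1(\Gamma/p)$ form a cut. By (b), $\vec M'\cdot pr(\vec z,\vec v)\Downarrow\vec x\cdot pr(\vec N',\vec v)$, and $\vec N'\rhd\vec z$ by induction on $e$. Hence $\vec M'\rhd\vec x$. ∎

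### 4.2 From idempotents to permutation trees

We analyse two mutually inverse tuples together, one level at a time. The variables of earlier levels become parameters, and we must control the terms substituted for them. This bookkeeping is adapted from Altenkirch's treatment of simple function types [3].

Call a term $T$ *rigid* if its type has a cut $C$ such that, for each $p\in C$ and fresh $\vec z$, the term $T\cdot p(\vec z)$ has a neutral form whose head is free in $T$. The same then holds for all paths extending an element of $C$. Variables are rigid.

**Lemma 15.** *Let $T$ be rigid.*

1. *If $p$ is a path and $T\cdot p(\vec N)\Downarrow K$, then the head of $K$ is free in $T$.*
2. *If $\theta$ substitutes rigid terms for variables, then $T\theta$ is rigid.*

*Proof.* (1) Choose a path $pr$ that extends an element of $C$. By (W1), $T\cdot pr(\vec N,\vec v)$ has a neutral form whose head is free in $T$. This neutral form is $K\cdot r(\vec v)$.

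(2) For $p\in C$ let $T\cdot p(\vec z)\Downarrow y\cdot p'(\vec N)$. Here $p'$ is a path, since it has the same target $B$ as $p$. By (C2) we can choose $k$ so that every $p'r$ with $r\in C_k(B)$ extends an element of the cut witnessing the rigidity of $y\theta$. Then
$$T\theta\cdot pr(\vec z,\vec v)\twoheadrightarrow_wy\theta\cdot p'r(\vec N\theta,\vec v),$$
and the right-hand side has a neutral form whose head is free in $y\theta$. By (C1) these paths $pr$ form a cut. ∎

**Proposition 16.** *Let $\vec x:\Gamma$ and $\vec y:\Delta$ be disjoint lists of distinct variables. Let $\vec U:\Delta$ and $\vec V:\Gamma$, with $\vec y$ not free in $\vec U$ and $\vec x$ not free in $\vec V$. Let $\theta,\theta',\rho,\rho'$ substitute, for variables other than $\vec x,\vec y$, rigid terms in which $\vec x,\vec y$ are not free. Suppose that*
$$\text{(i)}\quad\vec V[\rho,\ \vec U\theta/\vec y]\rhd_e\vec x,\qquad\qquad\text{(ii)}\quad\vec U[\theta',\ \vec V\rho'/\vec x]\rhd\vec y .$$
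*Then $\vec U=_{\beta\eta}t^+(\vec x)$ and $\vec V=_{\beta\eta}(t^*)^+(\vec y)$ for some permutation tree $t:\Gamma\to\Delta$.*

*Proof.* We argue by induction on the expansion $e$. Let $C$ be its cut, and let $C'$ be the cut of an expansion witnessing (ii). The variables $\vec z,\vec w$ below are fresh.

*Heads.* Let $p\in C$. By (i) and (W2), $\vec V\cdot p(\vec z)$ has a neutral form. Its head is not in $\vec z$, because such a head would survive the substitution in (i). Its head is not a parameter either: by Lemma 15(1), the head obtained in (i) would then lie outside $\vec x$. So the head is in $\vec y$, and the components of $\vec V$ are rigid.

Every path is comparable with an element of $C$. Hence, for any path $p$, a neutral form of $\vec V\cdot p(\vec z)$ has its head in $\vec y$. In the same way, (ii) shows that the components of $\vec U$ are rigid, and that a neutral form of any $\vec U\cdot q(\vec w)$ has its head in $\vec x$.

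*Matching.* Say that a path $p$ of $\Gamma$ *matches* a path $q$ of $\Delta$ if
$$\vec V\cdot p(\vec z)\Downarrow\vec y\cdot q(\vec U')\qquad\text{and}\qquad\vec U\cdot q(\vec w)\Downarrow\vec x\cdot p(\vec V')\tag{2}$$
for some $\vec U',\vec V'$. Matching is a partial bijection, and matched paths have the same target. If $p$ matches $q$, then $pr$ matches $qr$ for every path $r$ of that target.

Let $p\in C$, and define $q$ and $\vec U'$ by the first half of (2). Put $\theta_1:=[\rho,\ \vec U\theta/\vec y]$. Then
$$\vec V\theta_1\cdot p(\vec z)\twoheadrightarrow_w\vec U\theta\cdot q(\vec U'\theta_1)=\big(\vec U\cdot q(\vec w)\big)[\theta,\ \vec U'\theta_1/\vec w].$$
By (i), the left-hand side has a neutral form $\vec x\cdot p(\vec N)$ with $\vec N\rhd_{e'}\vec z$, where $(p,p,e')\in e$. By (W2) and the analysis of heads, $\vec U\cdot q(\vec w)\Downarrow\vec x\cdot p'(\vec V')$ for some $p'$ and $\vec V'$. Comparing neutral forms gives $p'=p$ and
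$$\vec V'[\theta,\ \vec U'\theta_1/\vec w]\rhd_{e'}\vec z.\tag{3}$$
Thus every $p\in C$ matches some path $q_p$. Symmetrically, every element of $C'$ is matched.

*The paths $q_p$ form a cut.* If $q_{p'}=q_pr$, then both $p'$ and $pr$ match this path. So $p'=pr$, and hence $p'=p$. Now let $q$ be any path of $\Delta$. Some extension $\bar q$ of $q$ extends an element of $C'$, and so is matched with some $\bar p$. Extending both further, we may assume that $\bar p=pr$ with $p\in C$. Then $\bar q=q_pr$, so $q$ is comparable with $q_p$.

*Descent.* Fix $p\in C$ and $q=q_p$, and put $\rho_1':=[\theta',\ \vec V\rho'/\vec x]$. By (2) and (W1),
$$\vec U\rho_1'\cdot q(\vec w)\Downarrow\vec y\cdot q\big(\vec U'[\rho',\ \vec V'\rho_1'/\vec z]\big).$$
Hence (ii) and Lemma 13 give
$$\vec U'[\rho',\ \vec V'\rho_1'/\vec z]\rhd\vec w.\tag{4}$$
By Lemma 15(2), $\theta_1$ and $\rho_1'$ consist of rigid terms. So (3) and (4) are the hypotheses of the proposition for $\vec U'$ and $\vec V'$, with $\vec z,\vec w$ in place of $\vec x,\vec y$ and with the smaller expansion $e'$. We obtain $u_p:\arg p\to\arg q_p$ with $\vec U'=_{\beta\eta}u_p^+(\vec z)$ and $\vec V'=_{\beta\eta}(u_p^*)^+(\vec w)$.

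Put $t:=\{(p,q_p,u_p^*):p\in C\}$. The conclusion follows from (1), (2) and Lemma 6(3). ∎

### 4.3 Invertible terms and isomorphic types

**Theorem 17.** *Over any type algebra, a tuple is invertible iff it is $\beta\eta$-equal to $t^+(\vec x)$ for a permutation tree $t$. Moreover, the following are equivalent:*

1. $\Gamma\cong\Delta$;
2. *there is a permutation tree $\Gamma\to\Delta$;*
3. $\prod\Gamma=_{\mathcal E}\prod\Delta$.

*Proof.* If $\vec U$ and $\vec V$ are mutually inverse, Proposition 14 gives the hypotheses of Proposition 16, with empty substitutions. So $\vec U=_{\beta\eta}t^+(\vec x)$ for some $t$, and (1) implies (2). Proposition 11(4) gives the invertibility of $t^+(\vec x)$ and shows that (2) implies (3). Finally, (3) implies (1) because the seven equations are sound. ∎

The *iso-recursive* calculus does not identify $\mu Z.A$ with its unfolding. It has instead two operations $\mathsf{fold}$ and $\mathsf{unfold}$ between them, with equations making these mutually inverse.

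**Corollary 18.** *Two closed types are isomorphic in the iso-recursive calculus iff they are $\mathcal E$-equal in the algebra of $\mu$-types.*

*Proof.* Erasing $\mathsf{fold}$ and $\mathsf{unfold}$ sends an isomorphism to an isomorphism over the algebra of Example 3(3), where Theorem 17 applies. Conversely, unfolding and the seven equations are realised by isomorphisms, and $\times$ and $\to$ preserve isomorphisms. ∎

**Theorem 19.** *The inverse monoid $\mathrm{PT}(\Gamma)$ is $E$-unitary, and $\mathrm{PT}(\Gamma)/\sigma$ is isomorphic to the group of invertible tuples $\Gamma\to\Gamma$ modulo $=_{\beta\eta}$.*

*Proof.* By Proposition 11 and Theorem 17, $t\mapsto t^+$ is a homomorphism onto this group, and it identifies $\sigma$-related trees. If $t^+(\vec x)\rhd\vec x$, then (1) and Lemma 13 give $p=q$ and $t'^+(\vec w)\rhd\vec w$ for every $(p,q,t')\in t$. By induction, $t$ is an expansion. So, by Proposition 14, only idempotents are sent to the identity, and $E$-unitarity follows. If $t^+=_{\beta\eta}u^+$, then $u^*t$ is idempotent, and $uu^*t$ is a common lower bound of $t$ and $u$. ∎

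## 5 Undecidability of isomorphism

We encode Diophantine equations into linear algebra over polynomial rings, and then linear algebra into types.

### 5.1 Linear equations with restricted unknowns

Let $X$ be a finite set of indeterminates, and let $o_1,\dots,o_d$ be the standard basis of $\mathbb Z[X]^d$. A *restricted span* is a subgroup
$$L=\mathbb Z[X_1]\,a_1+\dots+\mathbb Z[X_K]\,a_K,$$
where $a_k\in\mathbb Z[X]^d$ and the $X_k$ are nonempty subsets of $X$. Membership in $L$ expresses the solvability of $d$ linear equations in which the $k$-th unknown may involve only the indeterminates in $X_k$.

The next lemma combines two known devices. One encodes Diophantine equations by Euler operators [2, 12]. The other expresses derivatives by restricting the variables of the unknowns [7].

**Lemma 20.** *For every recursively enumerable $S\subseteq\mathbb N$ there are a restricted span $L$ and an indeterminate $s_0$ such that $s_0^no_1\in L$ iff $n\in S$.*

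*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [20], there is an integer polynomial $\Phi(v)=\sum_\alpha c_\alpha v^\alpha$ in $v=(v_0,\dots,v_l)$ such that $n\in S$ iff $\Phi$ has a zero in $\mathbb N^{l+1}$ with $v_0=n$. Let $X$ consist of $\vec s=(s_0,\dots,s_l)$, a second list $\vec s\,'=(s_0',\dots,s_l')$, and $\tau$. Put $D_i:=s_i\,\partial/\partial s_i$.

Let $J_i$ be the ideal of $\mathbb Z[X]$ generated by $\tau^2$, by $s_i'-(1+\tau)s_i$, and by the $s_j'-s_j$ for $j\ne i$. The quotient by $J_i$ is $\mathbb Z[\vec s]\oplus\tau\mathbb Z[\vec s]$, and in it $g(\vec s\,')=g(\vec s)+\tau D_ig(\vec s)$. Hence, for $f,h\in\mathbb Z[\vec s]$,
$$h=D_if\quad\Longleftrightarrow\quad g-f-\tau h\in J_i\ \text{ for some }g\in\mathbb Z[\vec s\,'].$$
The right-hand condition is one homogeneous linear equation, with further unknowns in $\mathbb Z[X]$ as coefficients of the generators of $J_i$.

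Take unknowns $f_\alpha\in\mathbb Z[\vec s]$ for $|\alpha|\le\deg\Phi$, and $h_1,\dots,h_l\in\mathbb Z[X]$. With $\mathbf e_i$ the $i$-th unit multi-index, consider the system
$$f_0+\sum_{j=1}^l(s_j-1)h_j=s_0^n,\qquad f_{\alpha+\mathbf e_i}=D_if_\alpha\ \ (|\alpha|<\deg\Phi),\qquad\sum_\alpha c_\alpha f_\alpha=0 .$$
Translate the middle equations as above. Only the first equation is inhomogeneous, so solvability takes the form $s_0^no_1\in L$, with $L$ independent of $n$.

Write $f_0=\sum_vb_v\vec s^{\,v}$. Since $D_i\vec s^{\,v}=v_i\vec s^{\,v}$, the last two groups of equations amount to $b_v\Phi(v)=0$ for every $v$. The first amounts to $f_0(s_0,1,\dots,1)=s_0^n$, which requires $b_v\neq0$ for some $v$ with $v_0=n$. So solvability implies $n\in S$. Conversely, a zero $v$ of $\Phi$ with $v_0=n$ gives a solution with $f_0=\vec s^{\,v}$. ∎

### 5.2 Types that absorb a restricted span

We work with equi-recursive types or with $\mu$-types. Fix a restricted span $L$, and regard the elements of $X$ and $o_1,\dots,o_d$ as distinct atoms.

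Write $A+B$ for $A\times B$, and $sA$ for $s\to A$ when $s\in X$. By the seven equations, types modulo $=_{\mathcal E}$ form a commutative monoid on which the elements of $X$ act by commuting endomorphisms. They therefore form a semimodule over $\mathbb N[X]$. Each nonzero vector in $\mathbb N[X]^d$ denotes a simple type without $1$, once we fix an order and a bracketing.

Discard the $a_k$ that are zero, and write $a_k=a_k^+-a_k^-$ with $a_k^\pm\in\mathbb N[X]^d$. Adding a suitable multiple of $o_1$ to both $a_k^+$ and $a_k^-$, we may assume that the $2K$ vectors $a_k^\pm$ are nonzero and pairwise distinct. Let $P_k,Q_k$ satisfy
$$P_k=P_k\times(a_k^+\times W_k),\qquad Q_k=Q_k\times(a_k^-\times W_k),\tag{5}$$
where $W_k$ is the product, bracketed to the right, of all the types $s\to P_k$ and $s\to Q_k$ with $s\in X_k$.

Solutions exist in both algebras. For $\mu$-types, a system $P=F(P,Q)$, $Q=F'(P,Q)$ is solved by $P:=\mu Y.F(Y,\mu Z.F'(Y,Z))$ and $Q:=\mu Z.F'(P,Z)$. Put
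$$\Delta:=(P_1,Q_1,\dots,P_K,Q_K),\qquad G:=\textstyle\prod\Delta .$$

**Proposition 21.** *For every nonzero $b\in\mathbb N[X]^d$, we have $G\times b\cong G$ iff $b\in L$.*

*Proof.* $(\Leftarrow)$ We compute modulo $=_{\mathcal E}$. Let $G_k:=P_k+Q_k$ and $Z_k^\pm:=a_k^\pm+W_k$. We claim that $G_k=G_k+mZ_k^\pm$ for every monomial $m$ in $X_k$.

For $m=1$ this follows from (5). Suppose that it holds for $m$, and let $s\in X_k$. Then $sG_k=sG_k+smZ_k^\pm$. Moreover $sG_k$ is a summand of $W_k$, hence of $G_k$. So $G_k=G_k+smZ_k^\pm$, which proves the claim. It follows that $G=G+fZ_k^\pm$ for all $f\in\mathbb N[X_k]$.

Now let $b=\sum_k(f_k^+-f_k^-)a_k$ with $f_k^\pm\in\mathbb N[X_k]$. In $\mathbb N[X]^d$ we have
$$b+\sum_k(f_k^+a_k^-+f_k^-a_k^+)=\sum_k(f_k^+a_k^++f_k^-a_k^-).$$
Adding $G+\sum_k(f_k^++f_k^-)W_k$ to both sides gives the middle equality in
$$G+b=G+b+\sum_k(f_k^+Z_k^-+f_k^-Z_k^+)=G+\sum_k(f_k^+Z_k^++f_k^-Z_k^-)=G .$$

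$(\Rightarrow)$ Let $\Gamma$ be the list $\Delta$ followed by $b$. By Theorem 17 there is a permutation tree $t:\Gamma\to\Delta$. The type $1$ does not occur in these lists, so no null type is met along any word.

Call the types $P_k,Q_k$ *special*. They are pairwise distinct, because the $a_k^\pm$ are. Each of them is a product equal to its own left factor. The other targets of paths are simple types, arrows, and products whose left factor is a simple type or an arrow. None of these can equal a special type.

Consider the free $\mathbb Z[X]$-module on $o_1,\dots,o_d$ and new generators $\mathbf p_k,\mathbf q_k$. Define a map $\varphi$ from targets to this module by $\varphi(P_k)=\mathbf p_k$, $\varphi(Q_k)=\mathbf q_k$ and, on the targets that are not special, by
$$\varphi(o_j)=o_j,\qquad\varphi(A\times B)=\varphi(A)+\varphi(B),\qquad\varphi(s\to A)=s\,\varphi(A).$$
The recursion ends at special types and at atoms. It gives $\varphi(b)=b$, $\varphi(a_k^\pm)=a_k^\pm$ and
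$$\varphi(W_k)=w_k:=\Big(\sum_{s\in X_k}s\Big)(\mathbf p_k+\mathbf q_k).$$

For a path $p$, the list $\arg p$ consists of elements of $X$. Let $m(p)$ be the corresponding monomial. Define the *weight* of a cut $C$ of $\Gamma$ as $\sum_{p\in C}m(p)\varphi(\Gamma/p)$, and likewise for $\Delta$. A permutation tree between two lists of atoms only reorders them. Hence $m(p)=m(q)$ for every triple $(p,q,t')\in t$, and the two cuts of $t$ have the same weight.

Every cut is obtained from the cut of roots by repeatedly replacing a path $p$ by its one-letter extensions. Such a step leaves the weight unchanged unless the target of $p$ is special. It adds $m(p)(a_k^++w_k)$ if the target is $P_k$, and $m(p)(a_k^-+w_k)$ if the target is $Q_k$. In these two cases $p$ starts at $P_k$ or $Q_k$, so $m(p)\in\mathbb Z[X_k]$.

The cuts of roots of $\Gamma$ and $\Delta$ differ in weight by $b$. Consequently
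$$b=\sum_k\big(f_k(a_k^++w_k)+g_k(a_k^-+w_k)\big)\qquad\text{for some }f_k,g_k\in\mathbb Z[X_k].$$
The coefficient of $\mathbf p_k$ gives $(f_k+g_k)\sum_{s\in X_k}s=0$. As $X_k$ is nonempty, $g_k=-f_k$. Hence $b=\sum_kf_ka_k\in L$. ∎

Call a type *first-order* if the domain of each of its arrows is an atom.

**Theorem 22.** *For every recursively enumerable $S\subseteq\mathbb N$ there are atoms $s,o$ and a first-order recursive type $G$, built with $\times$ and $\to$ only, such that*
$$G\times(\underbrace{s\to\cdots\to s}_{n}\to o)\cong G\quad\Longleftrightarrow\quad n\in S .$$
*This holds for equi-recursive and for iso-recursive types. In both settings, $\beta\eta$-isomorphism is $\Sigma^0_1$-complete.*

*Proof.* Combine Lemma 20 and Proposition 21, with Corollary 18 in the iso-recursive case. Taking $S$ complete gives hardness. Isomorphism is recursively enumerable because one can enumerate the derivations of $=_{\mathcal E}$. ∎

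Both connectives are needed, as the following proposition shows. Its proof is in the appendix.

**Proposition 23.** *Isomorphism is decidable for equi-recursive types built from atoms with $\times$ and $1$ only, and for those built from atoms with $\to$ only.*

## 6 Related and further work

For simple types, Theorem 17 specialises to the theorem of [23, 10]. The inverse monoid of permutation trees, the reading of its order as $\eta$-expansion, and the role of finite idempotents come from [11]. The comparison of heads in Proposition 16 goes back to [13, 8]. Its formulation with parameters follows [3], where terms are normal and the induction is on types.

The connection between surjective pairing and Thompson's group appears in Statman's work on Cartesian monoids [24]. For products alone, the monoid of isomorphism classes is essentially a graph monoid in the sense of Ara, Moreno and Pardo [4]. Their description of equality by common refinement suggested the weight used in Proposition 21.

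Our results do not cover theories with a coinduction principle, such as the one Abadi and Fiore use for coercions [1]. For instance, let $A=o\times A$ and $B=B\times o$. These types are identified in [22]. They are not $\beta\eta$-isomorphic, since every cut of $A$ contains a path with target $A$ and no cut of $B$ does. The evident conversion between them is an infinite permutation tree, so the distinction parallels the one between $\boldsymbol{\lambda\eta}$ and $\mathcal H^*$ in [11].

We also leave open the untyped calculus with surjective pairing. Its single type is both a product and an arrow, so Definition 2 fails, and a wrapper in the proof of Proposition 14 can block a reduction.

## A Proofs

**Proof of Lemma 6.** It suffices to treat a single type $A$. We use induction on the total length of the words in $C$. If $C$ is empty, then $A$ is null and the three claims hold. If $C$ consists of the empty word, they are trivial. Otherwise $A$ is a product or an arrow.

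If $A=A_1\times A_2$, then $C=\mathsf lD_1\cup\mathsf rD_2$ for cuts $D_i$ of $A_i$. Item 1 follows from the laws of products. For item 2 we pair the two terms given by induction. Item 3 follows from surjective pairing.

If $A=A_1\to A_2$, then $C=\mathsf aD$ for a cut $D$ of $A_2$. Item 1 follows from distributivity and currying. For item 2 we rename the first distinguished variable of every $K_p$ to one fresh variable $z$, apply the induction hypothesis and abstract $z$. Item 3 follows from the $\eta$-rule for functions. ∎

**Proof of Theorem 9.** By the definitions, the operation $-\oplus\Theta$ preserves $\le$ and commutes with inverses, domains, ranges and composition. Also $(t\oplus\Theta)\oplus\Theta'=t\oplus\Theta\Theta'$. Reflexivity and transitivity of $\le$ follow by induction. If $t\le u\le t$, the two trees have the same pairs of paths, and $t=u$ by induction.

(G1) The definition of $\le$ is symmetric in the two sides.

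(G2) A triple of $t_1\cdot t$ comes from a triple $(pr,qr,t')\in t$, lying over some $(p,q,u')\in u$, and from the triple of $t_1$ that starts with $qr$. The latter lies over the triple $(q,\bar q,u_1')$ of $u_1$, so it has the form $(qr,\bar qr,t_1')$. By induction, $t'\cdot t_1'\le(u'\cdot u_1')\oplus\arg r$.

(G3) Let $e\le\operatorname{dom}u$. The triples of $e$ have the form $(pr,pr,e')$, with $(p,q,u')\in u$ and $e'\le\operatorname{ran}(u'\oplus\arg r)$. For fixed $p$, the words $r$ that occur form a cut of $\Gamma/p$, so the paths $qr$ form a cut by (C1). A tree $t\le u$ with domain $e$ must consist of triples $(pr,qr,t')$ with $t'\le u'\oplus\arg r$ and $\operatorname{ran}t'=e'$. By induction on $e$ and by (G1), there is exactly one choice for each $t'$.

(G4) Let $d,e$ be expansions. For every $(p,p,d')\in d$ and $(pr,pr,e')\in e$, put into $d\wedge e$ the triple
$$\big(pr,\ pr,\ (d'\oplus\arg r)\wedge e'\big),$$
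and proceed symmetrically when the path of $d$ is the longer one. These paths form the coarsest common refinement of the two cuts. The recursion terminates because the sum of the heights decreases. The construction commutes with $-\oplus\Theta$. By induction, $d\wedge e$ lies below $d$ and $e$, and every expansion below both lies below $d\wedge e$.

Theorem 1 now applies. By induction every expansion of $\Gamma$ lies below $\emptyset\oplus\Gamma$, which is therefore a unit. ∎

**Proof of Proposition 23.** Let $A,B$ contain no arrows. Consider the commutative monoid generated by their finitely many subtrees, with relations $[T\times T']=[T]+[T']$ and $[1]=0$. For every cut $C$ of $A$ we have $[A]=\sum_{p\in C}[A/p]$, and likewise for $B$. So $A\cong B$ implies $[A]=[B]$ by Theorem 17. The converse holds because the relations hold up to isomorphism. The word problem for finitely presented commutative monoids is decidable [21].

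Now let $A,B$ be built with $\to$ only, with $N$ subtrees altogether. For subtrees $T,T'$, let $k(T,T')$ be the least $k$ such that $T/\mathsf a^k$ and $T'/\mathsf a^k$ are defined and equal. If it exists, it is less than $N^2$. Let $R$ be the least equivalence on subtrees that relates $T$ and $T'$ whenever $k(T,T')$ exists and their first $k(T,T')$ domains agree, up to order, modulo $R$. This relation is computable and is contained in $\cong$.

Conversely, a permutation tree $T\to T'$ is a single triple $(\mathsf a^k,\mathsf a^l,t')$. Every cut of a domain is a singleton. Hence $k=l\ge k(T,T')$, and $t'$ pairs the domains by permutation trees of smaller height. By induction, the two lists of $k$ domains agree up to order modulo $R$. The domains after position $k(T,T')$ are identical and can be cancelled. Thus $T\mathrel RT'$. ∎
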